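\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CY}{\mathcal{Y}}

\begin{document}

\title[On Steiner's Bound for Twisted Sums of Kloosterman Sums]{On Steiner's Bound for Twisted Sums of Kloosterman Sums: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Steiner's estimates towards the twisted Linnik--Selberg conjecture, using integration by parts in place of large order Bessel asymptotics and stationary phase. We also correct the normalisation of the main term.
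\end{abstract}
\maketitle

\section{Introduction}

Write $e(z)=\exp(2\pi i z)$. The Kloosterman sums
$$
S(m,n;c)=\sum_{ad\equiv 1 \bmod c} e\left(\frac{ma+nd}{c}\right)
$$
obey Weil's bound \cite[Corollary 11.12]{IK}
\begin{equation}\label{eq:weil}
|S(m,n;c)|\le \tau(c)(m,n,c)^{1/2}c^{1/2}.
\end{equation}
Linnik and Selberg expected their signs to produce much further cancellation in a sum over $c$. In work on the covering exponent of $S^3$, Browning--Kumaraswamy--Steiner \cite{BKS} predicted that this cancellation survives an archimedean twist.

\begin{conjecture}[Twisted Linnik--Selberg]
Fix $B\ge1$, $s\in\BN$ and $\epsilon>0$. Uniformly in non-zero integers $m,n$, classes $a \bmod s$, $|\alpha|\le B$ and $C\ge 1$,
$$
\sum_{\substack{c\le C\\ c\equiv a \bmod s}}\frac{S(m,n;c)}{c}\,e\left(\frac{2\sqrt{mn}}{c}\alpha\right)\ll (|mn|C)^{\epsilon}.
$$
\end{conjecture}

For $\alpha=0$, $s=1$ and fixed $m,n\ge 1$, Kuznetsov \cite{Kuz} obtained the bound $C^{1/6+\epsilon}$. Uniformity in $m,n$ is due to Sarnak--Tsimerman \cite{ST}, and arithmetic progressions were studied by Ganguly--Sengupta \cite{GS}, Blomer--Mili\'cevi\'c \cite{BM} and Steiner \cite{St2}. The twisted sum over $c\equiv0\bmod s$ was estimated by Steiner \cite{St}. This note gives a short proof of his result.

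As in \cite{St}, we write $F\lesssim G$ if $F\ll_\epsilon (Cmns(1+|\alpha|))^{\epsilon}G$ for all $\epsilon>0$. We let $\theta\le\frac7{64}$ be an admissible exponent towards the Ramanujan--Selberg conjecture \cite{KS}, and put
\begin{align*}
\CK&=\sum_{\substack{c\le C\\ s\mid c}}\frac{S(m,n;c)}{c}\,e\left(\frac{2\sqrt{mn}}{c}\alpha\right),\\
\CY&=4\pi\sqrt{mn}\sum_{t_h\in i[0,\theta]}\overline{\rho_h(m)}\rho_h(n)\int_{4\pi\sqrt{mn}/C}^{\infty}Y_{2|t_h|}(x)e^{i\alpha x}\frac{dx}{x}.
\end{align*}
Here $h$ runs through an orthonormal basis of Maass cusp forms for $\Gamma_0(s)$, with eigenvalues $\frac14+t_h^2$ and Fourier coefficients $\rho_h(n)$ as in Section \ref{sec:forms}, and $Y_\mu$ is the Bessel function of the second kind.

\begin{thm}[Steiner]\label{thm:1}
Suppose that $m,n,s\in\BN$ satisfy $(m,n,s)=1$ and $s\ll(mn)^{1/4}$. For all $C\ge1$ and $\alpha\in\BR$,
$$
\CK+\CY\lesssim \frac{C^{1/6}}{s^{1/3}}+(1+|\alpha|^{1/3})\frac{(mn)^{1/6}}{s^{2/3}}+R,
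$$
where
$$
R=\frac{m^{\frac14}(m,s)^{\frac14}+n^{\frac14}(n,s)^{\frac14}}{s^{\frac12}}
+\min\left\{\frac{(mn)^{\frac18+\frac\theta2}(mn,s)^{\frac18}}{s^{\frac12}},\frac{(mn)^{\frac14}(mn,s)^{\frac14}}{s}\right\}.
$$
\end{thm}

The further hypothesis $s\ll C^{1/2}$ of \cite{St} is not needed. The case $m,n<0$ reduces to the one above, because $S(-m,-n;c)=S(m,n;c)$ and $z\mapsto-\bar z$ acts unitarily on each eigenspace.

Our main term differs from the one printed in the 2017 arXiv version of \cite{St}, which has $2\pi/\cos(\pi|t_h|)$ for the factor $4\pi$ and $\sqrt{mn}/C$ for the lower limit. Both are slips of normalisation. The last lemma of \cite{St} divides by $\sin 2\pi t$ where the definition of the transform gives $\sin\pi t$ (compare \eqref{eq:Bexc} below), and the $4\pi$ in the limit is present in the dyadic theorem there but is later dropped. If $\Gamma_0(s)$ has no eigenvalue in $(0,\frac14)$, then either expression is absorbed by the error term, and the two statements are equivalent. Otherwise let $\sigma$ be the largest exceptional $|t_h|$ and take $m=n=1$, $\alpha=0$. Since $(4\pi)^{2\sigma}<2\cos\pi\sigma$, the two expressions then differ by $\asymp C^{2\sigma}$ as $C\to\infty$. The printed form would therefore imply $\sigma\le\frac1{12}$, which is not known, and it is the corrected form that we prove. The following consequence is the same in both normalisations.

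\begin{cor}\label{cor:2}
Theorem \ref{thm:1} remains true with $\CK$ in place of $\CK+\CY$ if $C^{2\theta}$ is added to the right-hand side.
\end{cor}

A few more lines give Steiner's refinement for $|\alpha|<1$, with $(1-|\alpha|)^{-1/2}$ in place of his $(1-|\alpha|)^{-1/2-\epsilon}$. Set
$$
M=m^{1/4}(m,s)^{1/4}s^{-1/2},\qquad N=n^{1/4}(n,s)^{1/4}s^{-1/2}.
$$

\begin{thm}\label{thm:3}
If in addition $|\alpha|<1$, then
$$
\CK+\CY\lesssim(1-|\alpha|)^{-1/2}\left(\frac{C^{1/6}}{s^{1/3}}+\frac{(mn)^{1/6}}{s^{2/3}}+R'\right),
$$
where
$$
R'=\min\bigl\{(mn)^{\theta/2}(M+N)^{1/2},\,M+N\bigr\}+\min\bigl\{(mn)^{3\theta/4}(MN)^{1/4},\,MN\bigr\}.
$$
Again $\CY$ may be omitted at the cost of adding $C^{2\theta}$.
\end{thm}

The outline of the proof is that of \cite{Kuz,ST,St}: bound the small moduli trivially, smooth the remaining sum, apply the Kuznetsov formula, and interpolate between two bounds for the Fourier coefficients. The main work in \cite{St} lies in the Bessel transforms of the test function $e^{i\alpha x}g(x)$. They are treated there range by range, with the uniform expansions of Langer and Dunster and an analysis of stationary points depending on $\alpha$. Such oscillatory transforms have also been studied by Jutila \cite{Jut} and, recently, by Shi \cite{Shi}.

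Our observation is that the stationary points need not be located. The transforms at $t$ are $O(1/t)$ times the $L^1$-norm of the Fourier transform of the test function, and \emph{this norm does not depend on $\alpha$}. That bound suffices up to the height at which Bessel's differential equation takes over. A single test function serves for all moduli. A short convolution argument also replaces the explicit oldform basis, the Hoffstein--Lockhart bound and the uniform Weyl law used in \cite{St}.

The individual tools are classical. The integral representations of Section \ref{sec:fourier} are those used in \cite[Lemma 7.1]{DI} and \cite{St}. Gaining decay from Bessel's equation is a familiar device (see e.g.\ \cite{BHM}), and the monotonicity argument in Section \ref{sec:ode} is Sonin's \cite[\S7.31]{Sz}. Lemma \ref{lem:hecke} is a variant of the use of Hecke relations for oldforms in \cite{BHM,BM2}.

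\section{Holomorphic and Maass Forms}\label{sec:forms}

Fix orthonormal bases, for the Petersson inner products on $\Gamma_0(s)\backslash\mathbb{H}$ with measure $y^{k-2}dx\,dy$, of the Maass cusp forms ($k=0$) and of the holomorphic cusp forms of each even weight $k\ge2$. We write their Fourier expansions as
$$
h(z)=\sum_{n\ne0}\rho_h(n)W_{0,it_h}(4\pi|n|y)e(nx)\qquad\text{and}\qquad h(z)=\sum_{n\ge1}\psi_h(n)e(nz)
$$
respectively, with $W$ the Whittaker function and $t_h\in(0,\infty)\cup i[0,\theta]$. Let $\varphi_\Fc(n,t)$ be the analogue of $\rho_h(n)$ for the Eisenstein series $E_\Fc(z,\frac12+it)$ at the cusp $\Fc$. For $n\ge1$ we normalise the three kinds of coefficients by
\begin{gather*}
\nu_h(n)=\left(\frac{4\pi n}{\cosh\pi t_h}\right)^{1/2}\rho_h(n),\qquad
\nu_h(n)=\left(\frac{\Gamma(k)}{\pi(4\pi n)^{k-1}}\right)^{1/2}\psi_h(n),\\
\nu_\Fc(n,t)=\left(\frac{n}{\cosh\pi t}\right)^{1/2}\varphi_\Fc(n,t).
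\end{gather*}
For $A\ge1$, let $\CF(A)$ be either the set of Maass basis elements with $|t_h|\le A$, in which case $\vartheta=\theta$, or the set of holomorphic ones with $k\le A$, in which case $\vartheta=0$. We quote two standard estimates, valid for all $n,s\in\BN$ and real $t$:
\begin{align}
\sum_{h\in\CF(A)}|\nu_h(n)|^2&\ll_\epsilon A^2+(Ans)^\epsilon\,\frac{n^{1/2}(n,s)^{1/2}}{s},\label{eq:mean}\\
\sum_{\Fc}|\nu_\Fc(n,t)|^2&\ll_\epsilon (ns(1+|t|))^\epsilon.\label{eq:eis}
\end{align}
The first goes back to Kuznetsov and is \cite[Lemma 2.9]{Top}; the second is contained in \cite[Lemma 1]{BM}. We also use that the normalised Hecke eigenvalues of a newform satisfy $|\lambda(n)|\le\tau(n)n^{\vartheta}$, by Kim--Sarnak \cite{KS} and Deligne \cite{Del}.

\begin{lem}\label{lem:hecke}
For all $n\in\BN$ we have $\sum_{h\in\CF(A)}|\nu_h(n)|^2\ll_\epsilon (Ans)^\epsilon n^{2\vartheta}A^2$.
\end{lem}

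\begin{proof}
The sum is independent of the orthonormal bases chosen. By Atkin--Lehner theory we may thus assume that each $h$ is a linear combination of the forms $h^*(lz)$, $l\mid s$, for a single newform $h^*$. If $\lambda$ denotes its Hecke eigenvalues, then $\nu_h$ is a Dirichlet convolution $\beta*\lambda$ with $\beta$ supported on the divisors of $s$. The Dirichlet inverse $\lambda'$ of $\lambda$ is multiplicative, with $\lambda'(p)=-\lambda(p)$, $\lambda'(p^2)\in\{0,1\}$ and $\lambda'(p^j)=0$ for $j\ge3$. Hence $|\lambda'(n)|\le\tau(n)n^\vartheta$ as well. As $\beta=\nu_h*\lambda'$,
$$
|\nu_h(n)|\le\sum_{l\mid(n,s)}\sum_{d\mid l}|\lambda(n/l)\lambda'(l/d)\nu_h(d)|\le\tau(n)^3n^\vartheta\sum_{d\mid(n,s)}|\nu_h(d)|.
$$
Now apply Cauchy--Schwarz and \eqref{eq:mean} at $d$, noting that $d^{1/2}(d,s)^{1/2}\le s$.
\end{proof}

The Maass and Eisenstein spectra will enter only through
$$
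\Sigma(A)=\sum_{|t_h|\le A}|\nu_h(m)\nu_h(n)|+\sum_\Fc\int_{-A}^{A}|\nu_\Fc(m,t)\nu_\Fc(n,t)|\,dt.
$$

\begin{lem}\label{lem:Sigma}
If $(m,n,s)=1$ and $A\ge1$, then
$$
\Sigma(A)\lesssim A^\epsilon\min\bigl\{(mn)^\theta A^2,\ A^2+AR,\ A^2+A^{3/2}R'\bigr\}.
$$
\end{lem}

\begin{proof}
Put $b=(mn)^\theta$. By Cauchy--Schwarz, \eqref{eq:mean}, \eqref{eq:eis} and Lemma \ref{lem:hecke},
\begin{align*}
A^{-\epsilon}\Sigma(A)&\lesssim\min\{bA^2,(A+M)(A+N)\}\\
&\le A^2+\min\{bA^2,A(M+N)\}+\min\{bA^2,MN\}.
\end{align*}
The first line gives the first bound. Since $(m,s)(n,s)=(mn,s)$, we have $R=M+N+\min\{(bMN)^{1/2},MN\}$, so the second bound follows from $\min\{bA^2,MN\}\le A(bMN)^{1/2}$. For the third, use $\min\{bA^2,A(M+N)\}\le A^{3/2}b^{1/2}(M+N)^{1/2}$ and $\min\{bA^2,MN\}\le A^{3/2}b^{3/4}(MN)^{1/4}$.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}

We use the Kuznetsov formula \cite[Theorem 1]{DI} in the normalisation of \cite[\S4]{BM}, which is also that of \cite{St}.

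\begin{prop}[Kuznetsov]\label{prop:kuz}
For $m,n,s\in\BN$ and $f\in C_c^\infty(0,\infty)$,
$$
\sum_{s\mid c}\frac{S(m,n;c)}{c}f\left(\frac{4\pi\sqrt{mn}}{c}\right)=\CH+\CM+\CE,
$$
where
\begin{gather*}
\CH=\sum_{k\ge2\ \mathrm{even}}i^k\widetilde f(k-1)\sum_{h\ \mathrm{of\ weight}\ k}\overline{\nu_h(m)}\nu_h(n),\\
\CM=\sum_{h\ \mathrm{Maass}}\widehat f(t_h)\overline{\nu_h(m)}\nu_h(n),\qquad
\CE=\sum_\Fc\int_{\BR}\widehat f(t)\overline{\nu_\Fc(m,t)}\nu_\Fc(n,t)\,dt,
\end{gather*}
and
$$
\widetilde f(\ell)=\int_0^\infty J_\ell(x)f(x)\frac{dx}{x},\quad
\widehat f(t)=\int_0^\infty B_t(x)f(x)\frac{dx}{x},\quad
B_t=\frac{i(J_{2it}-J_{-2it})}{2\sinh\pi t}.
$$
\end{prop}

Set
\begin{gather*}
Z=(1+|\alpha|)^{1/3}(mn)^{1/6}s^{-2/3},\qquad P=1+(C/s^2)^{1/3},\qquad C_0=s^2Z^2\ge1,\\
X=\frac{4\pi\sqrt{mn}}{C},\qquad X_0=\frac{4\pi\sqrt{mn}}{C_0}=\frac{4\pi Z}{1+|\alpha|},\qquad H=1+3(1+|\alpha|)X_0.
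\end{gather*}
The hypothesis $s\ll(mn)^{1/4}$ gives
\begin{equation}\label{eq:sizes}
H\asymp Z\gg1,\qquad X_0\gg(1+|\alpha|)^{-2/3},\qquad X\gg P^{-3}.
\end{equation}
Theorem \ref{thm:1} thus amounts to $\CK+\CY\lesssim P^{1/2}+Z+R$.

If $s\mid c$, then $d=(m,n,c)$ is coprime to $s$. So $c=sdc'$, and \eqref{eq:weil} reads $|S(m,n;c)|/c\le\tau(c)(sc')^{-1/2}$. Summing over $c'$ and $d\mid m$, we get for $0\le a\le b$
\begin{equation}\label{eq:weilsum}
\sum_{\substack{a<c\le b\\ s\mid c}}\frac{|S(m,n;c)|}{c}\ll_\epsilon(bm)^\epsilon\left(1+\frac{\sqrt b-\sqrt a}{s}\right).
\end{equation}
The integrals in $\CY$ are controlled by the next lemma, which like Lemma \ref{lem:transforms} is proved in Section \ref{sec:est}.

\begin{lem}\label{lem:I}
For $0\le\sigma\le\theta$ and $a>0$ let $I_\sigma(a)=\int_a^\infty Y_{2\sigma}(x)e^{i\alpha x}\frac{dx}{x}$. Then $I_\sigma(a)\ll_\eta a^{-\eta}$ whenever $2\theta<\eta\le\frac12$, and $I_\sigma(a)\ll1$ for $a\ge X_0$.
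\end{lem}

If $C\le C_0$, then $\CK\lesssim Z$ by \eqref{eq:weilsum}, while $\CY\ll\Sigma(1)\lesssim1+\min\{R,R'\}$ by Lemmata \ref{lem:I} and \ref{lem:Sigma}. This gives the bounds claimed for $\CK+\CY$ in both theorems, so we assume $C>C_0$, that is, $X<X_0$.

Fix a smooth non-decreasing function $w$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and take
$$
f(x)=e^{i\alpha x}g(x),\qquad g(x)=w\bigl(P\log(x/X)\bigr)\,w\bigl(\log(X_0/x)\bigr).
$$
Then $0\le g\le1$, $g=1$ on $[X,X_0]$, and $g$ is supported in $[X\exp(-1/P),3X_0]$. In particular $(1+|\alpha|)x\le H$ on the support. With $D=x\frac{d}{dx}$ and $\|\cdot\|$ the norm of $L^1(dx/x)$,
\begin{equation}\label{eq:norms}
\|g\|\lesssim1,\qquad\|Dg\|=2,\qquad\|D^2g\|\ll P.
\end{equation}
The left side of Proposition \ref{prop:kuz} differs from $\CK$ only in the terms with $c<C_0$ or $C<c\le C\exp(1/P)$. Hence, by \eqref{eq:weilsum},
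\begin{equation}\label{eq:smooth}
\CK-(\CH+\CM+\CE)\lesssim Z+\frac{C^{1/2}}{sP}\le Z+P^{1/2}.
\end{equation}

\begin{lem}\label{lem:transforms}
For $\ell\in\BN$, $t\in\BR$ and $0\le\sigma\le\theta$ we have
\begin{align}
\widetilde f(\ell)&\lesssim\ell^{-1},\qquad \widehat f(t)\lesssim(1+|t|)^{-1},\label{eq:T1}\\
\widetilde f(\ell)&\lesssim2^{-\ell}&&\text{if }\ell\ge3H,\label{eq:T2}\\
\widehat f(t)&\lesssim|t|^{-3/2}\min\{1,(P+H)/|t|\}&&\text{if }|t|\ge H,\label{eq:T3}\\
\widehat f(t)&\lesssim(1-|\alpha|)^{-1/2}|t|^{-3/2}&&\text{if }|t|\ge1,\ |\alpha|<1,\label{eq:T4}\\
\widehat f(i\sigma)&+\cos(\pi\sigma)I_\sigma(X)\lesssim1.\label{eq:T5}
\end{align}
\end{lem}

In the sums below, $A$ runs over $1,2,4,\dots$.

\subsection{The Holomorphic Spectrum}
By Cauchy--Schwarz and Lemma \ref{lem:hecke}, the sum of $|\nu_h(m)\nu_h(n)|$ over the weights $A<k\le2A$ is $\lesssim A^{2+\epsilon}$. So \eqref{eq:T1} and \eqref{eq:T2} give
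\begin{equation}\label{eq:holo}
\CH\lesssim\sum_{A<3H}A^{1+\epsilon}+\sum_{A\ge3H}A^{2+\epsilon}2^{-A}\lesssim H.
\end{equation}

\subsection{The Non-Holomorphic Spectrum}
By \eqref{eq:T5}, the forms with $t_h\in i[0,\theta]$ contribute $-\CY$ to $\CM$, with an error $\lesssim\Sigma(1)$. Bounding the real spectral parameters in dyadic ranges, we obtain
\begin{equation}\label{eq:dyadic}
\CM+\CE+\CY\lesssim\Sigma(1)+\sum_A\Sigma(2A)\sup_{|t|\ge A}|\widehat f(t)|.
\end{equation}
Insert $\Sigma(A)\lesssim A^\epsilon(A^2+AR)$, and use \eqref{eq:T1} for $A<H$ and \eqref{eq:T3} for $A\ge H$. This yields
\begin{equation}\label{eq:nonholo}
\begin{aligned}
\CM+\CE+\CY&\lesssim\sum_{A<H}A^\epsilon(A+R)+\sum_{A\ge H}A^\epsilon\bigl(A^{1/2}+RA^{-1/2}\bigr)\min\Bigl\{1,\frac{P+H}{A}\Bigr\}\\
&\lesssim H+P^{1/2}+R.
\end{aligned}
\end{equation}
If $|\alpha|<1$, we insert $\Sigma(A)\lesssim A^\epsilon(A^2+A^{3/2}R')$ instead and use \eqref{eq:T4} for $A<H$:
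\begin{equation}\label{eq:nonholo2}
\begin{aligned}
\CM+\CE+\CY&\lesssim(1-|\alpha|)^{-1/2}\sum_AA^\epsilon\bigl(A^{1/2}+R'\bigr)\min\Bigl\{1,\frac{P+H}{A}\Bigr\}\\
&\lesssim(1-|\alpha|)^{-1/2}\bigl(H+P^{1/2}+R'\bigr).
\end{aligned}
\end{equation}

\subsection{Conclusion}
Since $H\asymp Z$, adding \eqref{eq:smooth}, \eqref{eq:holo} and \eqref{eq:nonholo} proves Theorem \ref{thm:1}. With \eqref{eq:nonholo2} in place of \eqref{eq:nonholo} we get the bound of Theorem \ref{thm:3}. Finally, for any $C\ge1$, Lemma \ref{lem:I} with $\eta=2\theta+\epsilon$ and the first bound of Lemma \ref{lem:Sigma} give
$$
\CY\lesssim(mn)^\theta X^{-2\theta}\ll C^{2\theta}.
$$
Corollary \ref{cor:2} and the last assertion of Theorem \ref{thm:3} follow. \qed

\section{Transform estimates}\label{sec:est}

It remains to prove Lemmata \ref{lem:I} and \ref{lem:transforms}. As $\widehat f$ is even, we take $t\ge0$.

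\subsection{The Fourier Transform}\label{sec:fourier}
Here we prove \eqref{eq:T1} and \eqref{eq:T2}. Define the Schwartz function
$$
\Phi(u)=\int_0^\infty f(x)e^{iux}\frac{dx}{x},\qquad\text{so that}\qquad\Phi'(v-\alpha)=i\int_0^\infty g(x)e^{ivx}dx.
$$
By \eqref{eq:norms} and at most two integrations by parts, the last integral is $\ll\min\{X_0,\,|v|^{-1},\,PX^{-1}v^{-2}\}$. Therefore, whatever the value of $\alpha$,
$$
V:=\int_\BR|\Phi'(u)|\,du\ll1+\log(PX_0/X)\lesssim1.
$$
We now insert the integrals of Bessel and Mehler--Sonine \cite[\S2.2, \S6.21]{Wat},
$$
J_\ell(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(x\sin\xi-\ell\xi)}d\xi,\qquad
B_t(x)=\frac2\pi\int_0^\infty\cos(x\cosh\xi)\cos(2t\xi)\,d\xi.
$$
The second converges uniformly for $x$ in the support of $g$, as one integration by parts shows. Thus
\begin{align*}
\widetilde f(\ell)&=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi(\sin\xi)e^{-i\ell\xi}d\xi,\\
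\widehat f(t)&=\frac1\pi\int_0^\infty\bigl(\Phi(\cosh\xi)+\Phi(-\cosh\xi)\bigr)\cos(2t\xi)\,d\xi.
\end{align*}
The functions $\Phi(\sin\xi)$ and $\Phi(\cosh\xi)+\Phi(-\cosh\xi)$ have total variation at most $2V$ and $V$ on these ranges. Integrating by parts in $\xi$, which leaves no boundary terms, we find
$$
|\widetilde f(\ell)|\le\frac{V}{\pi\ell},\qquad|\widehat f(t)|\le\frac{V}{2\pi t}.
$$
For $t\le1$ we use instead $\Phi(u)\lesssim\min\{1,(X|u+\alpha|)^{-1}\}$, which follows from \eqref{eq:norms}. Splitting the integral at $\cosh\xi=2+2|\alpha|+1/X$ gives $\widehat f(t)\lesssim1$. This proves \eqref{eq:T1}.

If $\ell\ge3H$, then $|J_\ell(x)|\le(x/2)^\ell/\ell!\le(3x/2\ell)^\ell\le2^{-\ell}$ on the support of $g$, whence \eqref{eq:T2}.

\subsection{The Differential Equation}\label{sec:ode}
Here we prove \eqref{eq:T3} and \eqref{eq:T4}. Let $t\ge1$ and $Q=x^2+4t^2$. Both $y=J_{2it}$ and $y=B_t$ solve $D^2y+Qy=0$, so
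$$
D\bigl(|y|^2+|Dy|^2/Q\bigr)=-2x^2|Dy|^2/Q^2\le0.
$$
For $y=J_{2it}$, the power series shows that $|y|^2+|Dy|^2/Q$ tends to $2|\Gamma(1+2it)|^{-2}=\sinh(2\pi t)/(\pi t)$ as $x\to0$. Since $B_t=-\operatorname{Im}J_{2it}/\sinh\pi t$, it follows that for all $x>0$
\begin{equation}\label{eq:sonin}
B_t(x)\ll t^{-1/2},\qquad DB_t(x)\ll t^{-1/2}(t+x).
\end{equation}

Next, for any smooth $G$,
$$
(D^2+Q)(e^{i\alpha x}G)=e^{i\alpha x}\bigl(D^2G+2i\alpha x\,DG+qG\bigr),\qquad q=4t^2+(1-\alpha^2)x^2+i\alpha x.
$$
Assume that $t\ge H$ or $|\alpha|<1$. In the first case $|1-\alpha^2|x^2\le t^2$ on the support of $g$, and in the second $1-\alpha^2>0$. Either way, on this support
$$
|q|\gg t^2+|1-\alpha^2|x^2+|\alpha|x\gg|Dq|+|D^2q|.
$$
We may therefore take $G=g/q$, and then
\begin{equation}\label{eq:G}
DG\ll\frac{|g|+|Dg|}{|q|},\qquad D^2G\ll\frac{|g|+|Dg|+|D^2g|}{|q|}.
\end{equation}
The operator $D^2+Q$ is symmetric for the measure $dx/x$ and annihilates $B_t$. Hence $B_t\,(D^2+Q)(e^{i\alpha x}G)$ integrates to zero, that is,
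\begin{align}
\widehat f(t)&=-\int_0^\infty e^{i\alpha x}B_t\,\bigl(D^2G+2i\alpha x\,DG\bigr)\frac{dx}{x}\label{eq:two}\\
&=\int_0^\infty e^{i\alpha x}\bigl(DB_t-i\alpha xB_t\bigr)\,DG\,\frac{dx}{x},\label{eq:one}
\end{align}
the second line by one integration by parts. We estimate both lines trivially by \eqref{eq:norms}, \eqref{eq:sonin} and \eqref{eq:G}. From \eqref{eq:two} we get $\widehat f(t)\lesssim t^{-5/2}(P+H)$. From \eqref{eq:one} we get
$$
\widehat f(t)\lesssim t^{-1/2}\sup_{g(x)\ne0}\frac{t+(1+|\alpha|)x}{t^2+|1-\alpha^2|x^2}.
$$
The supremum is at most $2/t$ if $t\ge H$. If $|\alpha|<1$, it is $\ll(1-|\alpha|)^{-1/2}/t$, because the denominator is at least $2tx(1-\alpha^2)^{1/2}$. This proves \eqref{eq:T3} and \eqref{eq:T4}.

\subsection{The Exceptional Parameters}
Let $2\theta<\eta\le\frac12$. Uniformly for $0\le\sigma\le\theta$ and $x>0$,
\begin{equation}\label{eq:Y}
Y_{2\sigma}(x)\ll_\eta x^{-\eta},\qquad Y_{2\sigma}'(x)\ll_\eta x^{-\eta}(1+1/x).
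\end{equation}
For $x\ge1$ this follows from the usual bound $O(x^{-1/2})$ for bounded order. For $x\le1$, the power series of $J_{\pm\mu}$ gives the same bounds for $Y_\mu=(J_\mu\cos\pi\mu-J_{-\mu})/\sin\pi\mu$ on the circle $|\mu|=\eta$, and the maximum principle in $\mu$ extends them to the disc.

\begin{proof}[Proof of Lemma \ref{lem:I}]
The first claim is immediate from \eqref{eq:Y}. It implies the second if $|\alpha|\le1$, as then $X_0\gg1$. If $|\alpha|>1$, we integrate by parts and use \eqref{eq:Y} with $\eta=\frac13$ to get
$$
I_\sigma(a)\ll|\alpha|^{-1}\bigl(a^{-1/3}+a^{-4/3}\bigr).
$$
This is $O(1)$ for $a\ge X_0\gg|\alpha|^{-2/3}$.
\end{proof}

Finally we prove \eqref{eq:T5}. The definition of $Y_\mu$ gives
\begin{equation}\label{eq:Bexc}
B_{i\sigma}=\frac{J_{-2\sigma}-J_{2\sigma}}{2\sin\pi\sigma}=-\cos(\pi\sigma)Y_{2\sigma}-\sin(\pi\sigma)J_{2\sigma},
\end{equation}
with the case $\sigma=0$ following by continuity. As $|J_{2\sigma}|\le1$, the last term contributes at most $\|g\|\lesssim1$ to $\widehat f(i\sigma)$. For the other term, write
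$$
\int_0^\infty Y_{2\sigma}(x)f(x)\frac{dx}{x}=\int_0^\infty g'(a)I_\sigma(a)\,da.
$$
The range $a\ge X_0$ contributes $O(1)$ by Lemma \ref{lem:I}. The rest of the support of $g'$ lies in $[X\exp(-1/P),X]$. There $g'$ is non-negative with integral $1$, and
$$
I_\sigma(a)-I_\sigma(X)\ll P^{-1}X^{-1/3}\ll1
$$
by \eqref{eq:Y} and \eqref{eq:sizes}. So the integral equals $I_\sigma(X)+O(1)$, which completes the proof of Lemma \ref{lem:transforms}. \qed

\end{document}
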